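\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{{\mathbb R}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\rd}{\,{\rm d}}
\newcommand{\e}{\varepsilon}
\newcommand{\bsigma}{\boldsymbol{\sigma}}
\newcommand{\bz}{{\bf z}}
\newcommand{\br}{{\bf r}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\TF}{{\rm TF}}
\newcommand{\ecl}{e_{\rm cl}}
\newcommand{\rcl}{\varrho_{\rm cl}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of the Scott correction\\ in a self-generated magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

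\begin{document}
\maketitle

\begin{abstract}
Erd\H os, Fournais and Solovej proved that the ground state energy of a large
neutral molecule in a self-generated magnetic field is the Thomas-Fermi energy
plus a Scott term of order $Z^2$, whose coefficient depends on $Z\alpha^2$.
We give a short proof of their theorem. It rests on a pointwise estimate for the
energy density of the Pauli operator, in which the magnetic field enters only
through a function controlled by the field energy. The estimate follows from an
explicit approximate Green function and one contour integral. We use no
pseudodifferential calculus, no coherent states and no regularity theory for the
minimizing field, and we do not assume the non-magnetic Scott correction.
\end{abstract}

\section{Introduction and the main result}

Consider $M$ fixed nuclei with charges $Z_k>0$ at points $R_k\in\bR^3$, and
$Z=\sum_kZ_k$ electrons. For a vector potential $A$ and $h>0$, let
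$$
  T_h(A)=[\bsigma\cdot(-ih\nabla+A)]^2,\qquad T(A)=T_1(A),
$$
be the Pauli operator on $L^2(\bR^3,\bC^2)$. Let $E({\bf Z},{\bf R},A)$ be the
bottom of the spectrum of
$$
  \sum_{i=1}^Z\Big(T^{(i)}(A)-\sum_{k=1}^M\frac{Z_k}{|x_i-R_k|}\Big)
  +\sum_{i<j}\frac1{|x_i-x_j|}
$$
on $\bigwedge^ZL^2(\bR^3,\bC^2)$. The field is self-generated, which means that we
add its energy and minimize:
\begin{equation}\label{Eabs}
  E_{\rm abs}({\bf Z},{\bf R},\alpha)
  =\inf_A\Big\{E({\bf Z},{\bf R},A)+\frac1{8\pi\alpha^2}\|\nabla A\|^2\Big\}.
\end{equation}
Here $\alpha$ is the fine structure constant and
$\|\nabla A\|^2=\sum_{i,j}\int|\partial_iA_j|^2$. The infimum is over
divergence-free $A\in L^6$ with $\|\nabla A\|<\infty$. For these fields
$\|\nabla A\|^2=\int|\nabla\times A|^2$.

The following is the main theorem of Erd\H os, Fournais and Solovej \cite{EFS3}.

\begin{theorem}\label{thm:main}
There are a universal $\kappa_0>0$ and a universal non-increasing function
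$S:(0,\kappa_0]\to\bR$, with $\lim_{\kappa\to0+}S(\kappa)=\frac18$, for which the
following holds. Fix $M$, numbers $z_1,\dots,z_M>0$ with sum one, and distinct
points $r_1,\dots,r_M\in\bR^3$. Put $Z_k=Zz_k$ and $R_k=Z^{-1/3}r_k$. Then
\begin{equation}\label{main}
  E_{\rm abs}({\bf Z},{\bf R},\alpha)=Z^{7/3}E^\TF(\bz,\br)
  +2Z^2\sum_{k=1}^Mz_k^2\,S(8\pi Z_k\alpha^2)+o(Z^2)
\end{equation}
as $Z\to\infty$, uniformly in $\alpha>0$ with $\max_k8\pi Z_k\alpha^2\le\kappa_0$.
\end{theorem}

\begin{remark}
The proof gives the formula \eqref{defS} for $S$ and shows that $S$ is continuous.
Since \eqref{main} determines $S$, this is the function of \cite{EFS3}.
\end{remark}

\begin{remark}
The proof also covers the magnetic Schr\"odinger operator, with its own function
$S$. One drops the terms $\bsigma\cdot B$ and uses the vector $-ih\nabla+A$ in place of
$\bsigma\cdot(-ih\nabla+A)$.
\end{remark}

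We recall what we need about the Thomas-Fermi energy $E^\TF$. Write
$[t]_-=\min\{t,0\}$ and $[t]_+=\max\{t,0\}$, and set
$$
  \ecl(v)=-\frac{2}{15\pi^2}[v]_+^{5/2},\qquad
  \rcl(v)=-\ecl'(v)=\frac1{3\pi^2}[v]_+^{3/2},\qquad
  D(\varrho)=\frac12\iint\frac{\varrho(x)\varrho(y)}{|x-y|}\rd x\rd y .
$$
The Thomas-Fermi potential $V^\TF>0$ and density $\varrho^\TF=\rcl(V^\TF)$ of the
neutral molecule $(\bz,\br)$ satisfy \cite{LS,L}
\begin{equation}\label{TF1}
  V^\TF=\sum_k\frac{z_k}{|x-r_k|}-\varrho^\TF*\frac1{|x|},\quad
  \int\varrho^\TF=1,\quad E^\TF=\int\ecl(V^\TF)-D(\varrho^\TF).
\end{equation}
By \cite[Theorem 7]{SS}, the function $V^\TF-z_k/|x-r_k|$ is bounded near $r_k$,
and with $d_0(x)=\min_k|x-r_k|$ we have
\begin{equation}\label{TF2}
  |\partial^nV^\TF|\le C_n\,d_0^{-|n|}\min\{d_0^{-1},d_0^{-4}\}
  \qquad\text{for all multi-indices }n.
\end{equation}

Without a magnetic field, the leading term in \eqref{main} is due to Lieb and
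Simon \cite{LS}. The $Z^2$ term was established by Hughes \cite{H} and Siedentop
and Weikard \cite{SW} for atoms, and by Ivrii and Sigal \cite{IS} for molecules.
Solovej and Spitzer \cite{SS} found a simpler proof based on generalized coherent
states. See \cite{FMS} for a survey. With a self-generated field, the leading term
was obtained by Erd\H os and Solovej \cite{ES}. The proof of
Theorem~\ref{thm:main} in \cite{EFS3} depends on a local semiclassical
theorem to which the separate paper \cite{EFS2} is devoted. Ivrii \cite{I1,I2}
later gave another proof, in which the regularity of the minimizing field is
derived from its Euler-Lagrange equation by microlocal analysis. His method also
yields strong remainder estimates, which we do not attempt to recover.

The difficulty in all these works is to compute a sum of negative eigenvalues with
a relative error $o(h)$, when only the energy of the field is under control. We
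do this at each point $y$ separately. In a suitable gauge centered at $y$, the
Green function of $T_h(A)-V$ at a complex energy $\lambda$ is close to
$$
  \frac{1}{4\pi h^2|x-y|}\exp\Big(\frac ih|x-y|
  \sqrt{\lambda+\tfrac12V(x)+\tfrac12V(y)}\Big),
$$
and the terms linear in the field cancel on the diagonal. The resulting estimate,
Theorem~\ref{thm:pt}, is two-sided and pointwise, and it is not restricted to
minimizing fields. This shortens the rest of the proof as well. Turning points and
the region far from the nuclei need no separate treatment, the estimate on the
density is a by-product, and the limit that defines the Scott term exists for each
fixed field.

Several ingredients are borrowed. The scheme of a multiscale decomposition and a
comparison with hydrogen comes from \cite{IS,Sob,SS,EFS3}. Both regularizations of the
hydrogen energy used below appear, after minimization over $A$, in \cite{EFS3}.
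The transversal gauge is the basic tool of gauge invariant perturbation theory
\cite{CN,N}; see \cite{DHM} for a recent use with resolvent kernels. Splitting a
rough coefficient into a mollified part and a remainder is standard
\cite{BI}. The contour with a gap at the Fermi level is Pleijel's \cite{P}. The
proof of Lemma~\ref{lem:stab} is the running energy scale argument of \cite{LLS},
adapted to the Coulomb potential as in \cite{ES}. The smearing of charges in
Section~\ref{sec:lower} goes back to Onsager \cite{O}.

Besides \eqref{TF1}, \eqref{TF2} and textbook material (the Sobolev,
Hardy-Littlewood-Sobolev and diamagnetic inequalities, the IMS formula and the
spectrum of hydrogen), we use two results without proof.
\begin{itemize}
\item \emph{The magnetic Cwikel-Lieb-Rozenblum (CLR) bound} \cite{AHS}. The operator
$(-i\nabla+A)^2-W$ on $L^2(\bR^3)$ has at most $C\int[W]_+^{3/2}$ negative
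eigenvalues, where $C$ is universal.
\item \emph{Lieb's variational principle} \cite{L2}. Let $0\le\gamma\le1$ be an
operator on $L^2(\bR^3,\bC^2)$ with density $\varrho_\gamma$, finite kinetic energy
and $\Tr\gamma=Z$. Then
$$
 E({\bf Z},{\bf R},A)\le\Tr\Big(T(A)-\sum_k\frac{Z_k}{|x-R_k|}\Big)\gamma+D(\varrho_\gamma).
$$
If $A$ and $\varrho_\gamma$ have compact support, $\Tr\gamma\le Z$ suffices, since the
missing charge can be added as a distant and dilute cloud.
\end{itemize}

\medskip\noindent{\it Conventions.}
A density matrix is a trace class operator with $0\le\gamma\le1$. We have
$\Tr[H]_-=\inf_\gamma\Tr H\gamma$, where one may restrict to finite rank $\gamma$
with smooth, compactly supported eigenfunctions. The trace over $\bC^2$ is written
$\tr$, the $L^2$ norm is $\|\cdot\|$, and $B(R)$ is the ball of radius $R$ about
the origin. Throughout, $\e=1/100$.

From now on $A$ ranges over $C_0^\infty(\bR^3,\bR^3)$, with no gauge condition. This
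does not change \eqref{Eabs}. Indeed, the divergence-free part of such a field is
gauge equivalent to it and does not have larger $\|\nabla A\|$. Conversely, every field
allowed in \eqref{Eabs} is a limit of $C_0^\infty$ fields in the norm
$\|\nabla\cdot\|$, hence in $L^6$, and the energy of a fixed $C_0^\infty$ wave
function is continuous under this convergence.

\section{Semiclassical results}\label{sec:results}

The first theorem is the core of the paper. It is proved in Section~\ref{sec:pt},
independently of the other sections.

\begin{theorem}[Pointwise semiclassics]\label{thm:pt}
Let $0<h\le1$, and let $V$ be smooth and real with $|\partial^nV|\le K$ on $\bR^3$ for
$|n|\le2$. For $H=T_h(A)-V$ put
$$
  e(y)=\tr\,[H]_-(y,y),\qquad \varrho(y)=\tr\,{\bf 1}(H<0)(y,y).
$$
There is a function $b\ge0$, depending only on $A$ and $h$, such that
$\|b\|\le C\|\nabla A\|$ and, for all $y\in\bR^3$,
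\begin{align}
  |h^3e(y)-\ecl(V(y))|&\le Ch^{1+\e}\,(1+b(y)^2),\label{pte}\\
  |h^3\varrho(y)-\rcl(V(y))|&\le Ch^{(1+\e)/2}\,(1+b(y)^2).\label{ptr}
\end{align}
For $A=0$ we have $b=0$. The constant $C$ depends only on $K$.
\end{theorem}

We will apply it at distance $\ell$ from a nucleus, in the following form.

\begin{corollary}\label{cor:shell}
Let $\ell\ge1$ and $\psi\in C_0^\infty(\bR^3)$, with $0\le\psi\le1$,
$|\nabla\psi|\le K/\ell$ and $|\supp\psi|\le K\ell^3$. Let $W$ be smooth with
$|\partial^nW|\le K\ell^{-1-|n|}$ for $|n|\le2$. Put $H=T(A)-W$ and
$\gamma=\psi\,{\bf 1}(H<0)\,\psi$. Then both $\Tr[\psi H\psi]_-$ and $\Tr H\gamma$
differ from $\int\psi^2\ecl(W)$ by at most
$$
  C\ell^{-\e/2}(1+\|\nabla A\|^2).
$$
If moreover $A=0$ and $|\partial^nW|\le K\Lambda^2\ell^{-2-|n|}$ for $|n|\le2$ and
some $\Lambda\ge1$, then
\begin{equation}\label{shelldens}
  |\varrho_\gamma-\psi^2\rcl(W)|\le C\psi^2\ell^{-3}\Lambda^{(5-\e)/2}.
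\end{equation}
\end{corollary}

\begin{proof}
Let $e$ and $\varrho$ be the densities of $[H]_-$ and ${\bf 1}(H<0)$. The inequality
$H\ge[H]_-$, the variational principle and the IMS formula give
$$
  \int\psi^2e\le\Tr[\psi H\psi]_-\le\Tr H\gamma=\int\psi^2e+\int|\nabla\psi|^2\varrho .
$$
The dilation $x\mapsto\ell x$ turns $H$ into $(h\ell)^{-2}(T_h(\widehat A)-\widehat W)$, where
$\widehat A(x)=h\ell A(\ell x)$ and $\widehat W(x)=h^2\ell^2W(\ell x)$. Take $h=\ell^{-1/2}$.
Then $\|\nabla\widehat A\|=\|\nabla A\|$, and Theorem~\ref{thm:pt} yields
$$
  \int\psi^2|e-\ecl(W)|+\int|\nabla\psi|^2\varrho
  \le C\big(\ell^{-1}h^{-2+\e}+\ell^{-2}h^{-3}\big)(1+\|\nabla A\|^2).
$$
This proves the first claim. For the second, take $h=1/\Lambda$ in \eqref{ptr}.
\end{proof}

Next we introduce Coulomb singularities. Fix a smooth $\theta:\bR^3\to[0,1]$ that
vanishes on $B(1/2)$ and equals one outside $B(1)$. Put
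$\chi_R(x)=\cos(\frac\pi2\theta(x/R))$ and
$$
  \cS_R(A)=\Tr\Big[\chi_R\Big(T(A)-\frac1{|x|}\Big)\chi_R\Big]_-
  -\int\chi_R^2\,\ecl\Big(\frac1{|x|}\Big).
$$
Given $\bz$ as in Theorem~\ref{thm:main}, points $X_1,\dots,X_M$ and $R\ge1$, define
$$
  d(x)=\min_kz_k|x-X_k|,\qquad \Omega_k=\{x:z_k|x-X_k|\le R\},\qquad
  A_k(x)=z_k^{-1}A(X_k+x/z_k).
$$
Note that $\|\nabla A\|^2=z_k\|\nabla A_k\|^2$. With $\ell_j=2^jR$, let
$$
  \chi_{R,k}(x)=\chi_R(z_k(x-X_k)),\quad
  \vartheta_j(x)=\frac\pi2\prod_k\theta\Big(\frac{z_k(x-X_k)}{\ell_j}\Big),\quad
  \psi_j=\sin\vartheta_j\cos\vartheta_{j+1}.
$$
Then $\psi_j$ is supported in $\{\ell_j/2\le d\le2\ell_j\}$ and
$|\partial^n\psi_j|\le C_n\ell_j^{-|n|}$. Moreover
$\psi_j^2=\sin^2\vartheta_j-\sin^2\vartheta_{j+1}$. Hence, if the balls $\Omega_k$ are
disjoint,
\begin{equation}\label{partition}
  \sum_k\chi_{R,k}^2+\sum_{j\ge0}\psi_j^2=1 .
\end{equation}
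When we apply Corollary~\ref{cor:shell} with $\psi=\psi_j$, we first multiply
the potential by $\psi_{j-1}^2+\psi_j^2+\psi_{j+1}^2$, which equals one on
$\supp\psi_j$. We call this the $j$-th truncation of the potential.

The next two results are proved in Section~\ref{sec:scott}.

\begin{proposition}[Separation of the cores]\label{prop:cores}
Let $V$ be smooth away from the $X_k$, with $|\partial^nV|\le Kd^{-1-|n|}$ for
$|n|\le2$. Let $\mu\ge0$ be such that $[V-\mu]_+\in L^{5/2}$. Suppose that $R\ge R_0$, that the
$\Omega_k$ are disjoint, and that for some $\delta\le\frac14$
$$
  \Big|V(x)-\mu-\frac{z_k}{|x-X_k|}\Big|\le\frac{\delta z_k}{|x-X_k|}
  \qquad\text{on }\Omega_k,\quad k=1,\dots,M.
$$
Then, for every $A$,
$$
  \Big|\Tr[T(A)-V+\mu]_--\int\ecl(V-\mu)-\sum_kz_k^2\,\cS_R(A_k)\Big|
  \le C\big(R^{-\e/2}+\delta R^{1/2}\big)(1+\|\nabla A\|^2).
$$
The constants $R_0$ and $C$ depend only on $K$ and $\bz$.
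\end{proposition}

\begin{theorem}[The Scott term]\label{thm:scott}
For every $A$ the limit $\cS(A)=\lim_{R\to\infty}\cS_R(A)$ exists, and
\begin{equation}\label{SR}
  |\cS(A)-\cS_R(A)|\le CR^{-\e/2}(1+\|\nabla A\|^2)\qquad\text{for }R\ge R_0,
\end{equation}
with universal $C$ and $R_0$. Define $S(0)=\frac12\cS(0)$ and
\begin{equation}\label{defS}
  S(\kappa)=\frac12\inf_A\big\{\cS(A)+\kappa^{-1}\|\nabla A\|^2\big\},\qquad\kappa>0.
\end{equation}
Then $S(0)=\frac18$, and there is a universal $\kappa_0>0$ such that $S$ is finite,
non-increasing and continuous on $[0,2\kappa_0]$.
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We measure lengths in units of $Z^{-1}$, vector potentials in units of $Z$ and
energies in units of $Z^2$. The nuclei then have charges $z_k$ and positions
$X_k=Z^{2/3}r_k$. The electron repulsion carries a factor $Z^{-1}$. The field
energy is $\kappa^{-1}\|\nabla A\|^2$ with $\kappa=8\pi Z\alpha^2$, and by assumption
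$z_k\kappa\le\kappa_0$ for all $k$, so that $\kappa\le M\kappa_0$. We must show that
$$
  {\mathcal E}:=Z^{-2}E_{\rm abs}=Z^{1/3}E^\TF+2\sum_kz_k^2S(z_k\kappa)+o(1).
$$
Put $V_Z(x)=Z^{-2/3}V^\TF(Z^{-2/3}x)$ and $\varrho_Z=\rcl(V_Z)$. From \eqref{TF1}
and \eqref{TF2} we get
\begin{gather}
  V_Z=\sum_k\frac{z_k}{|x-X_k|}-\frac1Z\varrho_Z*\frac1{|x|},\quad\int\varrho_Z=Z,\quad
  \int\ecl(V_Z)-\frac{D(\varrho_Z)}Z=Z^{1/3}E^\TF,\label{VZ1}\\
  |\partial^nV_Z|\le Cd^{-|n|}\min\{d^{-1},Z^2d^{-4}\},\qquad|n|\le2 .\label{VZ2}
\end{gather}
For fixed $R$ and large $Z$ the balls $\Omega_k$ are disjoint, and
\begin{equation}\label{VZ3}
  \big|V_Z-z_k/|x-X_k|\big|\le CZ^{-2/3}\qquad\text{on }\Omega_k .
\end{equation}
In this section the constants $C$ depend only on $\bz$ and $\br$.

\subsection{Lower bound}\label{sec:lower}

Let $\omega_i$ be the uniform unit charge on the sphere of radius $t=Z^{1/3}$ about
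$x_i$. Expanding $D(\sum_i\omega_i-\varrho_Z)\ge0$ and using Newton's theorem, we find
$$
  \sum_{i<j}\frac1{|x_i-x_j|}\ge\sum_i\int\frac{\varrho_Z(y)\rd y}{\max\{|x_i-y|,t\}}
  -D(\varrho_Z)-\frac Z{2t}.
$$
This leaves independent electrons in the attractive potential
$V_Z+Z^{-1}\varrho_Z*[\,|x|^{-1}-t^{-1}]_+$. To bound the convolution, let
$$
  U(x)=\sum_k\frac1{|x-X_k|\,(1+Z^{-2/3}|x-X_k|)}.
$$
Then $V_Z\le CU$, $\varrho_Z\le Cd^{-1/2}U$ and $\int U^{5/2}\le CZ^{1/3}$. The
convolution is at most $Ct^2d^{-1/2}U$ where $d\ge2t$, and at most $Ct^{1/2}$ where
$d\le2t$. In both cases it is at most $Ct^{3/2}U$. With $W=V_Z+CZ^{-1/2}U$ we obtain
$$
  {\mathcal E}\ge\inf_A\big\{\Tr[T(A)-W]_-+\kappa^{-1}\|\nabla A\|^2\big\}
  -\frac{D(\varrho_Z)}Z-\frac1{2t},
$$
and $\int\ecl(W)=\int\ecl(V_Z)+O(Z^{-1/6})$.

Fix a large $R$. By \eqref{VZ2} and \eqref{VZ3}, Proposition~\ref{prop:cores}
applies to $W$ with $\mu=0$, with $K$ independent of $Z$, and with $\delta\to0$ as
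$Z\to\infty$. Hence, for large $Z$,
\begin{equation}\label{low1}
  {\mathcal E}\ge Z^{1/3}E^\TF+\inf_A\Big\{\sum_kz_k^2\cS_R(A_k)
  +(\kappa^{-1}-CR^{-\e/2})\|\nabla A\|^2\Big\}-CR^{-\e/2}.
\end{equation}

It remains to distribute the field energy among the nuclei. Choose
$\xi\in C_0^\infty(\bR^3)$ with $0\le\xi\le1$, $\xi=1$ on $B(R)$ and
$\|\nabla\xi\|_3\le1/R$. A cutoff that decreases linearly in $\log|x|$ over a long
enough range, slightly smoothed, has these properties. For large $Z$ the functions
$\xi_k(x)=\xi(z_k(x-X_k))$ have disjoint supports. The H\"older and Sobolev
inequalities then give
$$
  \sum_kz_k\|\nabla(\xi A_k)\|^2=\Big\|\nabla\Big(A\sum_k\xi_k\Big)\Big\|^2
  \le\big(\|\nabla A\|+CR^{-1}\|A\|_6\big)^2\le(1+CR^{-1})\|\nabla A\|^2 .
$$
We also have $\cS_R(A_k)=\cS_R(\xi A_k)$. By \eqref{SR} and $\kappa\le M\kappa_0$,
the expression in braces in \eqref{low1} is therefore at least
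$$
  \sum_kz_k^2\Big(\cS(\xi A_k)+\frac{1-\eta_R}{z_k\kappa}\|\nabla(\xi A_k)\|^2\Big)-\eta_R
  \ge2\sum_kz_k^2\,S\Big(\frac{z_k\kappa}{1-\eta_R}\Big)-\eta_R,
$$
where $\eta_R=CR^{-\e/2}$. We let first $Z$ and then $R$ tend to infinity. Since
$S$ is uniformly continuous on $[0,2\kappa_0]$, the lower bound follows.

\subsection{Upper bound}

It suffices to consider sequences along which $\kappa$ converges to some
$\kappa_\infty\in[0,M\kappa_0]$. Fix $\eta>0$. The error terms $O(\cdot)$ and $o(\cdot)$ below
refer to $Z\to\infty$ and may depend on $\eta$.

\medskip\noindent{\bf Near the nuclei.}
Since $S$ is continuous, there are fields $A^{(k)}$, independent of $Z$, such that
$$
  \cS(A^{(k)})+(z_k\kappa)^{-1}\|\nabla A^{(k)}\|^2\le2S(z_k\kappa)+\eta
$$
for large $Z$. (If $\kappa_\infty=0$, take $A^{(k)}=0$.) Fix $R\ge\eta^{-2/\e}$ so large
that $\supp A^{(k)}\subset B(R/4)$ and $\cS_R(A^{(k)})\le\cS(A^{(k)})+\eta$. Our trial
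field is
$$
  A(x)=\sum_kz_kA^{(k)}(z_k(x-X_k)).
$$
It vanishes on the support of every $\psi_j$ with $j\ge0$. Choose finite rank density
matrices $\gamma^{(k)}$, with smooth eigenfunctions, that attain the trace in
$\cS_R(A^{(k)})$ up to $\eta$. Dilate and translate $\chi_R\gamma^{(k)}\chi_R$ to
$\Omega_k$, and let $\gamma_{\rm c}$ be the sum of the results. Then
$0\le\gamma_{\rm c}\le\sum_k\chi_{R,k}^2$, and the density of $\gamma_{\rm c}$ is
$O(1)$ in $L^1$ and in $L^{6/5}$. By \eqref{VZ3},
\begin{equation}\label{upcore}
  \Tr(T(A)-V_Z)\gamma_{\rm c}+\frac{\|\nabla A\|^2}\kappa
  \le\sum_k\Big(\int\chi_{R,k}^2\ecl(V_Z)+2z_k^2S(z_k\kappa)\Big)+3\eta+o(1).
\end{equation}

\medskip\noindent{\bf Away from the nuclei.}
In what follows $j\ge0$ is restricted by $\ell_j\le Z$. To stay below $Z$
electrons we weaken the potential slightly. Put $\delta=C_1Z^{-(1+\e)/6}$, where
$C_1$ is chosen below, and let $W_j$ be the $j$-th truncation of $(1-\delta)V_Z$. Define
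$$
  \gamma_j=\psi_j\,{\bf 1}(-\Delta-W_j<0)\,\psi_j,\qquad
  \gamma=\gamma_{\rm c}+\sum_j\gamma_j,\qquad
  g_j=\varrho_{\gamma_j}-(1-\delta)^{3/2}\psi_j^2\varrho_Z .
$$
By \eqref{partition}, $0\le\gamma\le1$. By \eqref{VZ2}, the estimate
\eqref{shelldens} holds with $\Lambda_j=\min\{\ell_j^{1/2},Z/\ell_j\}$, that is,
$|g_j|\le C\psi_j^2\ell_j^{-3}\Lambda_j^{(5-\e)/2}$. We have $\ell_j\ge\Lambda_j^2$, and
$\sum_j\Lambda_j^p\le C_pZ^{p/3}$ for $p>0$. Therefore
\begin{equation}\label{gj}
  \sum_j\|g_j\|_1\le CZ^{\frac{5-\e}6},\qquad
  \sum_j\|g_j\|_{6/5}\le CZ^{\frac{3-\e}6},\qquad
  \sum_j\int V_Z|g_j|\le CZ^{\frac{1-\e}6},
\end{equation}
with $C$ independent of $C_1$ as soon as $\delta\le\frac12$.

The first bound in \eqref{gj} gives
$\Tr\gamma\le(1-\delta)Z+CZ^{(5-\e)/6}+O(1)$. We fix $C_1$ so large that this is at
most $Z$ for large $Z$.

Next, $\sum_j\psi_j^2=1$ on $\{R\le d\le Z/2\}$. The $L^{6/5}$ norm of $\varrho_Z$ is
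$O(1)$ outside this set, and it is $O(Z^{2/3})$ on $\bR^3$. The
Hardy-Littlewood-Sobolev inequality and the second bound in \eqref{gj} give
\begin{equation}\label{hartree}
  \frac{D(\varrho_\gamma-\varrho_Z)}Z\le\frac CZ\,\|\varrho_\gamma-\varrho_Z\|_{6/5}^2
  \le\frac CZ\Big(Z^{\frac{3-\e}6}+\delta Z^{2/3}+O(1)\Big)^2=O(Z^{-\e/3}).
\end{equation}

Finally, write
$\Tr(T(A)-V_Z)\gamma_j=\Tr(-\Delta-W_j)\gamma_j-\delta\int V_Z\varrho_{\gamma_j}$.
Taylor's formula shows that for $v\ge0$
$$
  \ecl((1-\delta)v)-\delta v\,\rcl((1-\delta)v)\le\ecl(v)+C\delta^2v^{5/2}.
$$
Together with Corollary~\ref{cor:shell} this gives
\begin{equation}\label{upshell}
  \sum_j\Tr(T(A)-V_Z)\gamma_j\le\sum_j\int\psi_j^2\ecl(V_Z)+C\eta
  +C\delta^2\int V_Z^{5/2}+\delta\sum_j\int V_Z|g_j| .
\end{equation}
The last two terms are $O(Z^{-\e/3})$, by $\int V_Z^{5/2}\le CZ^{1/3}$ and the third
bound in \eqref{gj}. The region $d\ge Z/2$ contributes $O(Z^{-2})$ to $\int\ecl(V_Z)$.

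By Lieb's variational principle and the first identity in \eqref{VZ1},
$$
  {\mathcal E}\le\Tr(T(A)-V_Z)\gamma+\frac{\|\nabla A\|^2}\kappa
  +\frac{D(\varrho_\gamma-\varrho_Z)}Z-\frac{D(\varrho_Z)}Z .
$$
Inserting \eqref{upcore}, \eqref{hartree} and \eqref{upshell}, we arrive at
$$
  {\mathcal E}\le Z^{1/3}E^\TF+2\sum_kz_k^2S(z_k\kappa)+C\eta+o(1).
$$
Since $\eta$ was arbitrary, Theorem~\ref{thm:main} follows. \qed

\section{The Scott term}\label{sec:scott}

We start with a stability estimate. It is the only source of the restriction on
$Z_k\alpha^2$.

\begin{lemma}\label{lem:stab}
For $R\ge1$ let $P_A(t)=\Tr[\chi_R(T(A)-t/|x|)\chi_R]_-$. Then $P_A(0)=0$ and, with a
universal constant $C$,
$$
  0\le P_A(t)-P_A(t')\le C(t'-t)\big(R^{1/2}+\|\nabla A\|^2\big)
  \qquad\text{for }0\le t\le t'\le\tfrac32 .
$$
\end{lemma}

\begin{proof}
The function $P_A$ is concave and non-increasing, and $P_A(0)=0$. It is therefore enough to
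show that $P_A(2)\ge-C(R^{1/2}+\|B\|^2)$, where $B=\nabla\times A$ satisfies
$\|B\|\le\|\nabla A\|$. We have $P_A(2)\ge\Tr[T(A)-W]_-$ with
$W=2|x|^{-1}{\bf 1}(|x|\le R)$. Put $p_A=-i\nabla+A$. Since $T(A)\ge0$ and
$T(A)=p_A^2+\bsigma\cdot B$,
\begin{equation}\label{running}
  T(A)\ge c\,(p_A^2-|B|)\qquad\text{for all }0<c\le1 .
\end{equation}
The diamagnetic and Sobolev inequalities give $|B|\le\frac12p_A^2+C\|B\|^4$ and
$\frac c2p_A^2-2/|x|\ge-2/c$. With $c=(1+\|B\|^2)^{-1}$ we conclude that
$T(A)-W\ge-u_0$, where $u_0=C(1+\|B\|^2)$.

Let $N(u)$ be the number of eigenvalues of $T(A)-W$ below $-u$. We use
\eqref{running} with $c=(1+u)^{-1}$, and then the CLR bound:
\begin{align*}
  N(u)&\le C\int\big[|B|+(1+u)(W-u)\big]_+^{3/2}\\
  &\le C\int\big[|B|-u^2/2\big]_+^{3/2}+C(1+u)^{3/2}\int[W-u/2]_+^{3/2}.
\end{align*}
The last integral is at most $C\min\{R,u^{-1}\}^{3/2}$. Hence
$$
  -\Tr[T(A)-W]_-=\int_0^{u_0}N(u)\rd u\le C\big(\|B\|^2+R^{1/2}+u_0\big).\qedhere
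$$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cores}]
Let $H=T(A)-V+\mu$. Let $\varphi$ run through the functions $\chi_{R,k}$ and $\psi_j$ in
\eqref{partition}, and put $I=\sum_\varphi|\nabla\varphi|^2$. Then
$|\partial^nI|\le C_n(R+d)^{-2-|n|}$, and
\begin{equation}\label{IMS}
  \sum_\varphi\Tr[\varphi(H-I)\varphi]_-\le\Tr[H]_-\le\sum_\varphi\Tr[\varphi H\varphi]_- .
\end{equation}
The first inequality is the IMS formula. The second holds because
$0\le\sum_\varphi\varphi\gamma_\varphi\varphi\le1$ for any density matrices
$\gamma_\varphi$. We compare the terms on both sides of \eqref{IMS} with
$\int\varphi^2\ecl(V-\mu)$.

Let $\varphi=\psi_j$. If $\mu\ell_j$ exceeds a large constant, then $V-\mu+I\le0$ on
$\supp\psi_j$, and both traces and the integral vanish. Otherwise
Corollary~\ref{cor:shell} applies to the $j$-th truncations of $V-\mu$ and
$V-\mu+I$. The presence of $I$ changes the integral by at most $C\ell_j^{-1/2}$. Thus
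the error is at most $C\ell_j^{-\e/2}(1+\|\nabla A\|^2)$. The sum of these errors over
$j$ is at most $CR^{-\e/2}(1+\|\nabla A\|^2)$.

Let $\varphi=\chi_{R,k}$. On $\Omega_k$ both $V-\mu$ and $V-\mu+I$ lie between
$(1\pm\delta')z_k/|x-X_k|$, where $\delta'=\delta+C/R$. We choose $R_0$ so that
$\delta'\le\frac12$. After rescaling, both traces lie between
$z_k^2P_{A_k}(1\pm\delta')$. By Lemma~\ref{lem:stab} they differ from
$z_k^2P_{A_k}(1)$ by at most $C\delta'R^{1/2}(1+\|\nabla A\|^2)$. The integral differs from
$z_k^2\int\chi_R^2\ecl(1/|x|)$ by at most $C\delta R^{1/2}$. This produces the term
$z_k^2\cS_R(A_k)$, with an error of the stated size.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scott}]
For $\mu>0$ let
$$
  \cS^\mu(A)=\Tr\Big[T(A)-\frac1{|x|}+\mu\Big]_--\int\ecl\Big(\frac1{|x|}-\mu\Big).
$$
Proposition~\ref{prop:cores}, with $M=1$, $V=1/|x|$ and $\delta=\mu R\le\frac14$, gives
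$$
  |\cS^\mu(A)-\cS_R(A)|\le C\big(R^{-\e/2}+\mu R^{3/2}\big)(1+\|\nabla A\|^2)
$$
with a universal constant. Letting $\mu\to0$ and then $R\to\infty$, we see that
$\lim_{\mu\to0}\cS^\mu(A)$ exists. It equals $\lim_{R\to\infty}\cS_R(A)$, and
\eqref{SR} holds.

The operator $T(0)-1/|x|$ has the eigenvalues $-1/(4n^2)$ with multiplicities $2n^2$.
Also $\int\ecl(1/|x|-\mu)=-\frac16\mu^{-1/2}$. For $\mu=1/(4m^2)$ with $m\in{\mathbb N}$ we get
$$
  \cS^\mu(0)=\frac12\sum_{n=1}^m\Big(\frac{n^2}{m^2}-1\Big)+\frac m3=\frac14+\frac1{12m}.
$$
Hence $S(0)=\frac18$.

By \eqref{SR} and Lemma~\ref{lem:stab} with $R=R_0$, there is a universal $C_0$ such that
\begin{equation}\label{Slower}
  \cS(A)\ge-C_0(1+\|\nabla A\|^2).
\end{equation}
Put $\kappa_0=1/(4C_0)$. As a function of $1/\kappa\in(C_0,\infty)$, the infimum
\eqref{defS} is finite, non-decreasing and concave, hence continuous. The choice
$A=0$ shows that $S(\kappa)\le S(0)$.

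It remains to prove continuity at $\kappa=0$. By \eqref{Slower}, almost minimizing
fields in \eqref{defS} satisfy $\|\nabla A\|\to0$ as $\kappa\to0$. Fix $R$. For $u$
supported in $B(R)$ we have
$$
  \|Au\|\le\|A\|_{L^3(B(R))}\|u\|_6\le CR^{1/2}\|\nabla A\|\,\|\nabla u\| .
$$
So $T(A)\ge(1-\delta)T(0)$ on such functions, with $\delta\to0$. It follows that
$P_A(1)\ge(1-\delta)P_0(1/(1-\delta))\to P_0(1)$. Using \eqref{SR} for $A$ and for $0$, we obtain
$\liminf_{\kappa\to0}S(\kappa)\ge S(0)-CR^{-\e/2}$. Now let $R\to\infty$.
\end{proof}

\section{Pointwise semiclassics}\label{sec:pt}

In this section we prove Theorem~\ref{thm:pt}. Constants depend only on $K$. We
write $r=|x|$ and $\cD_a=\bsigma\cdot(-ih\nabla+a)$.

\subsection{The gauge}

Put $s=h^{2/3}$. Let $A_s$ be the convolution of $A$ with a standard mollifier of
width $s$, and let $B_s=\nabla\times A_s$ and $A'=A-A_s$. Then
\begin{equation}\label{moll}
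  \|B_s\|+s\|\nabla B_s\|+s^{-1}\|A'\|+\|\nabla A'\|\le C\|\nabla A\| .
\end{equation}
Given $y$, we put $A_s$ into the transversal gauge centered at $y$, and we subtract
from $A'$ its value at $y$:
\begin{align*}
  a_y(x)&=A(y+x)-\nabla_x\Big(\int_0^1A_s(y+tx)\cdot x\rd t+A'(y)\cdot x\Big)\\
  &=\int_0^1t\,B_s(y+tx)\times x\rd t+\big(A'(y+x)-A'(y)\big).
\end{align*}
The field $a_y$ is smooth and bounded, with bounded derivatives, and $a_y(0)=0$.
Define
\begin{equation}\label{defm}
  m_y(x)=\frac{|a_y(x)|}r+\frac{|a_y(x)\cdot x|}{r\min\{r,s\}}
  +\frac{|\nabla a_y(x)|}{1+r/s}.
\end{equation}
The transversal part of $a_y$ is orthogonal to $x$. The other part has norm at most
$C\min\{r,s\}\|\nabla A\|$ in $L^2({\rm d}y)$. So Minkowski's inequality and \eqref{moll} give
$\int m_y(x)^2\rd y\le C\|\nabla A\|^2$ for every $x\ne0$. Consequently
\begin{equation}\label{defbeta}
  \beta(y)^2:=\int\frac{m_y(x)^2\rd x}{r^2(h+r)(1+r)}
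  \qquad\text{satisfies}\qquad\|\beta\|^2\le C\log(2/h)\,\|\nabla A\|^2 .
\end{equation}
We will prove that
\begin{equation}\label{goal}
  |h^3e(y)-\ecl(V(y))|\le Ch^{1+2\e}\log(2/h)\,(1+\beta(y)^2).
\end{equation}
This implies \eqref{pte} with $b=\beta/\sqrt{\log(2/h)}$.

From now on $y$ is fixed, and we drop it from the notation. Since $e(y)$ is gauge
invariant, we may translate $y$ to the origin and take $H=\cD_a^2-V$. This operator has
domain $H^2$ and spectrum in $[-K,\infty)$.

\subsection{The approximate Green function}

Let $\Gamma$ be the positively oriented boundary of the rectangle with corners
$\pm i$ and $-K-1\pm i$. For $\lambda\in\Gamma$ put $\eta=\min\{1,|\lambda|\}$, so that
${\rm dist}(\lambda,[-K,\infty))\ge\eta$. We only consider $\eta\ge h^{2/3}$. Then the length
$L=h/\eta$ satisfies $h\le L\le h^{1/3}$. Define
$$
  G_\lambda(x)=\frac{e^{ir\zeta(x)/h}}{4\pi h^2r},\qquad
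  \zeta(x)^2=\lambda+\frac{V(x)+V(0)}2,\qquad{\rm Im}\,\zeta>0 .
$$
Note that $G_{\bar\lambda}=\overline{G_\lambda}$. We have $\eta\le|\zeta|^2\le C$,
$|\nabla\zeta|\le C/|\zeta|$ and $|\Delta\zeta|\le C/|\zeta|^3$. Furthermore,
$\eta\le|\zeta^2-({\rm Re}\,\zeta)^2|\le2|\zeta|\,{\rm Im}\,\zeta$. Hence
$|G|\le e^{-r/(2L|\zeta|)}/(h^2r)$, and for a small $c>0$
\begin{equation}\label{envelope}
  \Big(r+\frac r{|\zeta|}\Big)^n|G|\le CL^nF\quad(n=0,1,2),
  \qquad\text{where }F=\frac{e^{-cr/L}}{h^2r}.
\end{equation}
Put $N^2=h^{-4}L=h^{-3}/\eta$. Since $(h+r)(1+r)\le L(1+r/L)^2$, the definition
\eqref{defbeta} gives
\begin{equation}\label{norms}
  \int m^2\,\frac{e^{-cr/(2L)}}{r^2}\rd x\le CL\beta^2,\qquad
  \|mF\|\le CN\beta,\qquad\|F\|\le CN .
\end{equation}

Direct differentiation yields
$$
  h\nabla G=\Big(\Big(i\zeta-\frac hr\Big)\frac xr+ir\nabla\zeta\Big)G,\qquad
  (-h^2\Delta-V-\lambda)G=\delta_0+qG,
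$$
where $\delta_0$ is the Dirac mass at the origin and
$$
  q=\tfrac12\big(V(0)-V(x)+x\cdot\nabla V(x)\big)+r^2\,\nabla\zeta\cdot\nabla\zeta-ihr\Delta\zeta .
$$
The first term of $q$ is $O(r^2)$, and $h/|\zeta|^2\le L$. So
$|q|\le C(r^2+r^2/|\zeta|^2+Lr/|\zeta|)$. From \eqref{defm} and \eqref{envelope} we now
read off
\begin{align}
  |qG|&\le CL^2F,\label{b1}\\
  |a|\,|G|+h|a|\,|\nabla G|&\le CL\,mF,\label{b2}\\
  h|a\cdot\nabla G|+h|\nabla a|\,|G|&\le C\big(s+h+L^2+hL/s\big)\,mF\le Cs\,mF.\label{b3}
\end{align}
We also need to bound $|a|^2G$. The function $\varphi=|a|F^{1/2}$ satisfies
$|\nabla\varphi|+\varphi/L\le C(1+r/s+r/L)\,mF^{1/2}$. By the Sobolev inequality and
\eqref{norms},
\begin{equation}\label{b4}
  \big\||a|^2G\big\|\le C\|\varphi\|_4^2
  \le CL^{1/2}\big(\|\nabla\varphi\|^2+L^{-2}\|\varphi\|^2\big)
  \le CNL^2(1+L/s)^2\beta^2 .
\end{equation}

We regard $G$ as a multiple of the $2\times2$ unit matrix. The operator $H$ acts on the
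columns of matrix-valued functions, and $\langle f,g\rangle=\int\tr f^*g$. Then
$(H-\lambda)G_\lambda=\delta_0+\cR_\lambda$, and the remainder can be written in two ways:
\begin{align}
  \cR_\lambda&=qG+\cD_a(\bsigma\cdot a\,G)+\bsigma\cdot a\,\cD_0G\label{R1}\\
  &=qG-2ih\,a\cdot\nabla G-ih(\nabla\cdot a)G+h\,\bsigma\cdot(\nabla\times a)\,G+|a|^2G.\label{R2}
\end{align}
It belongs to $L^2$ because $a(0)=0$. Let $\|f\|_*=\|(H+K+1)^{-1/2}f\|$. Since
$H+K+1\ge\cD_a^2+1$, we have $\|f+\cD_ag\|_*\le\|f\|+\|g\|$. We estimate \eqref{R1} by
\eqref{b1} and \eqref{b2}, and we estimate \eqref{R2} by \eqref{b1}, \eqref{b3} and
\eqref{b4}. The result is
\begin{equation}\label{Rbound}
  \|\cR_\lambda\|_*\le CN\omega(L),\qquad
  \omega(L):=L^2+\min\big\{L\beta,\ s\beta+L^2(1+L/s)^2\beta^2\big\}.
\end{equation}

Functions in $H^2$ are continuous, so $\delta_0\in H^{-2}$. The exact Green function
$g_\lambda=(H-\lambda)^{-1}\delta_0$ therefore lies in $L^2$, and
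$\tr\,((H-\lambda)^{-1}f)(0)=\langle g_{\bar\lambda},f\rangle$ for $f\in L^2$. The difference
$g_\lambda-G_\lambda=-(H-\lambda)^{-1}\cR_\lambda$ is continuous. Using this identity for both
$\lambda$ and $\bar\lambda$, we get
\begin{equation}\label{Theta}
  \Theta(\lambda):=\tr\,(g_\lambda-G_\lambda)(0)=-\langle g_{\bar\lambda},\cR_\lambda\rangle
  =-\langle G_{\bar\lambda},\cR_\lambda\rangle
  +\langle\cR_{\bar\lambda},(H-\lambda)^{-1}\cR_\lambda\rangle .
\end{equation}
In the first term on the right we insert \eqref{R2}. The terms linear in $a$ cancel,
because $\tr\bsigma=0$ and $2G\,a\cdot\nabla G+(\nabla\cdot a)G^2=\nabla\cdot(aG^2)$. There is
no boundary term at the origin, where $aG^2=O(1/r)$. Thus
$$
  |\langle G_{\bar\lambda},\cR_\lambda\rangle|=2\Big|\int(q+|a|^2)\,G^2\Big|
  \le CN^2L^2(1+\beta^2).
$$
The second term in \eqref{Theta} is at most
$C\eta^{-1}\|\cR_{\bar\lambda}\|_*\|\cR_\lambda\|_*$, because
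$(t+K+1)/|t-\lambda|\le C/\eta$ for $t\ge-K$. Altogether,
\begin{equation}\label{Thetabound}
  h^3|\Theta(\lambda)|\le C\,\frac{h^2}{\eta^3}(1+\beta^2)+C\,\frac{\omega(h/\eta)^2}{\eta^2}.
\end{equation}

\subsection{The contour integral}

Let $\nu$ be the positive measure defined by $\int f\rd\nu=\tr f(H)(0,0)$. Explicitly,
${\rm d}\nu(t)=(1+t^2)\rd\langle g_i,{\bf 1}(H\le t)g_i\rangle$. Its classical counterpart is
${\rm d}\nu_0(t)=(2\pi^2h^3)^{-1}[t+V(0)]_+^{1/2}\rd t$. Both measures live on $[-K,\infty)$ and
integrate $(1+t^2)^{-1}$, and
$$
  \int[t]_-\rd\nu=e(0),\qquad\int[t]_-\rd\nu_0=h^{-3}\ecl(V(0)).
$$
The integral of $(t-\lambda)^{-1}-(t-\lambda')^{-1}$ against $\nu$ is
$\tr\,(g_\lambda-g_{\lambda'})(0)$, by the resolvent identity. Against $\nu_0$ it is
$i(\zeta_\lambda(0)-\zeta_{\lambda'}(0))/(2\pi h^3)$, which equals
$\tr\,(G_\lambda-G_{\lambda'})(0)$. Hence
\begin{equation}\label{stieltjes}
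  \int\Big(\frac1{t-\lambda}-\frac1{t-\lambda'}\Big)\rd(\nu-\nu_0)(t)=\Theta(\lambda)-\Theta(\lambda').
\end{equation}

For $h^{2/3}\le\tau\le1$ let $\Gamma_\tau$ be $\Gamma$ with the segment $(-i\tau,i\tau)$
removed. Note that $\int_{\Gamma_\tau}\lambda\rd\lambda=0$. Cauchy's formula therefore gives,
for $t\ge-K$,
$$
  [t]_-=-\frac1{2\pi i}\int_{\Gamma_\tau}\lambda\Big(\frac1{t-\lambda}-\frac1{t-i}\Big)\rd\lambda
  +\frac1\pi\int_0^\tau\frac{\eta^2\rd\eta}{t^2+\eta^2}.
$$
We integrate this against $\nu-\nu_0$. By \eqref{stieltjes}, the first term becomes
$-(2\pi i)^{-1}\int_{\Gamma_\tau}\lambda\,\Theta(\lambda)\rd\lambda$. The second term lies between $0$
and $\tau^3/(t^2+\tau^2)$. The integral of this majorant against $\nu_0$ is at most
$Ch^{-3}\tau^2$. Its integral against $\nu-\nu_0$ equals
$\tau^2(\Theta(i\tau)-\Theta(-i\tau))/(2i)$, again by \eqref{stieltjes}. We insert
\eqref{Thetabound}, and use that $|\lambda|\le C\eta$ on $\Gamma$ and that $\omega$ is increasing:
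\begin{equation}\label{final}
  |h^3e(0)-\ecl(V(0))|\le C\Big(\tau^2+\frac{h^2}\tau(1+\beta^2)
  +\omega(h/\tau)^2\log(2/h)\Big).
\end{equation}

We choose $\tau$ according to the size of the field near the given point.
\begin{itemize}
\item If $\beta\le h^{-2\e}$, take $\tau=h^{1/2+\e}$. The second entry of the minimum in
\eqref{Rbound} gives $\omega(h/\tau)\le Ch^{2/3-8\e}\le Ch^{1/2+\e}$.
\item If $\beta>h^{-2\e}$, take $\tau=h^{1/2-\e}$. Then $\tau\le h^{1/2+\e}\beta$, and the
first entry of the minimum gives $\omega(h/\tau)\le2h^{1/2+\e}\beta$.
\end{itemize}
In both cases $h^2/\tau\le h^{1+2\e}$. So \eqref{final} implies \eqref{goal}, and
\eqref{pte} is proved.

For the density, observe that for $\mu>0$
$$
  \frac{[t+\mu]_--[t]_-}\mu\le{\bf 1}(t<0)\le\frac{[t]_--[t-\mu]_-}\mu .
$$
We integrate against $\nu$ and apply \eqref{pte} to the potentials $V$ and $V\pm\mu$, with
$\mu\le1$. Since $\ecl$ is a $C^2$ function with $\ecl'=-\rcl$, this gives
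$$
  |h^3\varrho(y)-\rcl(V(y))|\le C\mu+C\mu^{-1}h^{1+\e}(1+b(y)^2).
$$
The choice $\mu=h^{(1+\e)/2}$ yields \eqref{ptr} and completes the proof of
Theorem~\ref{thm:pt}. \qed

\end{document}
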